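\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[UKenglish]{babel}
\usepackage{a4wide}
\usepackage{hyperref}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\Pol}{Pol}
\newcommand{\AIP}{\ensuremath{\operatorname{AIP}}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{A short proof of the symmetric vs.~functional PCSP dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nakajima and \v{Z}ivn\'y classified the promise constraint satisfaction problems $\PCSP(\A,\B)$ for which $\A$ is symmetric, $\B$ is functional, and $(\A,\B)$ is \emph{additive} and \emph{dependent}: each is NP-hard, or else is finitely tractable and solved by the affine integer programming relaxation.

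We give a short proof of this theorem, built on one notion. A set of coordinates of a polymorphism is \emph{full} if it induces the same binary minor as the set of all coordinates. If some polymorphism has many disjoint full sets, then the problem reduces to linear equations modulo an integer. If none has, then the basic Label Cover criterion gives NP-hardness.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{promise constraint satisfaction problem} (PCSP), every constraint comes in a strict and a relaxed form, and one has to tell instances that are satisfiable in the strict sense from those that are unsatisfiable even in the relaxed sense~\cite{AGH17,BG21,BBKO21}. The two forms are given by relational structures $\A$ and $\B$, and the problem is denoted by $\PCSP(\A,\B)$. For example, two cliques give approximate graph colouring. Taking 1-in-3-SAT as the strict form and Not-All-Equal-SAT as the relaxed form gives a problem that is solved by the \emph{affine integer programming} relaxation ($\AIP$), although both forms are NP-hard on their own~\cite{BG21,BBKO21}.

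When $\A=\B$, the problem is in P or NP-complete by the theorem of Bulatov~\cite{Bulatov17} and Zhuk~\cite{Zhuk20}. In the promise setting, dichotomies are known for particular classes. These include Boolean symmetric templates~\cite{BG21,FKOS19} and promise equations over monoids~\cite{LZ24,LMZ25} and over some more general algebras~\cite{Jamesson26}. This paper is about the following dichotomy, whose terms are defined in Sections~\ref{sec:prelims} and~\ref{sec:add}.

\begin{theorem}[{Nakajima and \v{Z}ivn\'y~\cite[Theorem~1]{NZ24}}]\label{thm:main}
Suppose that $\A\to\B$, where $\A$ is symmetric and $\B$ is functional. If $(\A,\B)$ is additive and dependent, then $\PCSP(\A,\B)$ is NP-hard, or else it is finitely tractable and solved in polynomial time by $\AIP$.
\end{theorem}

The only earlier proof we know of is the one in~\cite{NZ24}, which extends the Boolean case from~\cite{NZ23}. It considers two kinds of obstruction in a polymorphism, called \emph{$k$-degeneracy} and \emph{hard sets}. If some polymorphism has neither, its binary minors are shown to form a group, from which an algorithm is extracted. Otherwise the polymorphisms are divided into many classes according to their obstruction. Special coordinates are selected separately in each class, and the classes are combined by a hardness criterion that rests on multilayered Label Cover.

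\paragraph{Contributions.}
We prove Theorem~\ref{thm:main} by asking a single question about polymorphisms. Each set of coordinates of a polymorphism determines a binary minor, obtained by putting one variable on the set and another outside it. Call the set \emph{full} if this minor is the same as for the set of all coordinates. The question is how many pairwise disjoint full sets a polymorphism can have.

If there can be many, then the coordinates of some polymorphism can be partitioned into full sets. The resulting minor only counts its arguments modulo some $m$, which gives tractability. If there are always few, then the union of a maximal disjoint family of minimal full sets is a bounded set of coordinates that meets every full set, which gives hardness.

Thus degeneracy, hard sets, the group of binary minors and the division into classes all disappear, and ordinary Label Cover replaces the multilayered version. The only results we cite without proof are two general theorems of Barto, Bul\'in, Krokhin and Opr\v{s}al~\cite{BBKO21}, stated in Section~\ref{sec:prelims}. We do not revisit the part of~\cite{NZ24} that verifies additivity and dependency for concrete templates.

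The new ingredient is the use of full sets for both halves of the dichotomy, and several other ingredients are borrowed. The pigeonhole step (Lemma~\ref{lem:null}) and the passage from a modular polymorphism to linear equations (Lemma~\ref{lem:sandwich}) come from~\cite{NZ24}; we include their short proofs. Deducing hardness from a bound on the number of disjoint small sets of coordinates is a standard technique. It is used for the smug sets of Brandts, Wrochna and \v{Z}ivn\'y~\cite{BWZ21}, and our choice of a maximal disjoint family is the one applied to hard sets in~\cite{NZ24}. Finally, our dividing line resembles the one that Larrauri and \v{Z}ivn\'y~\cite{LZ24} found for minions built from monoids. Their tractability condition is the solvability of $u=u+u+c$, and two disjoint full sets produce an equation of this shape. Their theorem starts from a monoid, which additivity does not directly supply, and we do not use it.

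\section{Preliminaries}\label{sec:prelims}

We write $[n]$ for $\{1,\ldots,n\}$ and $\Z_m$ for the integers modulo $m\geq 1$.

\paragraph{Structures and PCSPs}
A \emph{structure} $\A$ consists of a finite nonempty set $A$ and finitely many relations $R^\A$ on $A$. It is \emph{symmetric} if each relation is closed under permuting the entries of its tuples. It is \emph{functional} if no two tuples of the same relation differ in exactly one position. For structures $\A,\B$ of the same signature, a \emph{homomorphism} is a map $A\to B$ that, applied entrywise, sends each $R^\A$ into $R^\B$. If there is one, we write $\A\to\B$ and call $(\A,\B)$ a \emph{template}.

The problem $\PCSP(\A,\B)$ asks us to distinguish input structures $\X$ with $\X\to\A$ from those with $\X\not\to\B$, and $\CSP(\A)$ stands for $\PCSP(\A,\A)$. We call $\PCSP(\A,\B)$ \emph{finitely tractable} if $\A\to\E\to\B$ for a finite structure $\E$ such that $\CSP(\E)$ is solvable in polynomial time.

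\paragraph{Operations and polymorphisms}
An operation $f:A^n\to B$ is a \emph{polymorphism} of $(\A,\B)$ if, whenever the $n$ columns of a matrix lie in a relation $R^\A$, the values of $f$ on its rows form a tuple of $R^\B$. The set of polymorphisms is denoted by $\Pol(\A,\B)$. An operation of odd arity is \emph{alternating} if it is invariant under parity-preserving permutations of its arguments and, when its last two arguments are equal, it does not depend on their common value.

\paragraph{Relaxations}
The algorithm $\AIP$ writes an instance as a $0$--$1$ linear system and decides, in polynomial time, whether the system has a solution in $\Z$. We need only the following fact about it.

\begin{theorem}[{\cite[Theorem~7.19]{BBKO21}}]\label{thm:aip}
If a template $(\A,\B)$ has an alternating polymorphism of every odd arity, then $\AIP$ solves $\PCSP(\A,\B)$.
\end{theorem}

\paragraph{Minors}
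For $f:A^n\to B$ and $\pi:[n]\to[N]$, the \emph{minor} $f^\pi:A^N\to B$ is given by $f^\pi(x_1,\ldots,x_N)=f(x_{\pi(1)},\ldots,x_{\pi(n)})$. Minors of polymorphisms are polymorphisms. Hardness will come from the following standard consequence of the hardness of gap Label Cover; see~\cite{BK22} for a proof that avoids the PCP theorem.

\begin{theorem}[{\cite[Corollary~5.13]{BBKO21}}]\label{thm:select}
Let $(\A,\B)$ be a template and $C$ a constant. Suppose that each $f\in\Pol(\A,\B)$ is assigned a set $I(f)$ of at most $C$ of its coordinates, so that $\pi(I(f))\cap I(f^\pi)\neq\emptyset$ for every $f$ and every minor $f^\pi$. Then $\PCSP(\A,\B)$ is NP-hard.
\end{theorem}

\section{Additivity and dependency}\label{sec:add}

We first recall the two hypotheses of Theorem~\ref{thm:main}. For $f:A^n\to B$ and $S\subseteq[n]$, define $f^p(S)\in B^{A^2}$ by
\[
f^p(S)(a,b)=f(x_1,\ldots,x_n),\qquad\text{where $x_i=b$ for $i\in S$ and $x_i=a$ for $i\notin S$.}
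\]
Directly from the definitions, for $\pi:[n]\to[N]$ and $U\subseteq[N]$ we have
\begin{equation}\label{eq:minor}
(f^\pi)^p(U)=f^p(\pi^{-1}(U)).
\end{equation}

\begin{definition}[\cite{NZ24}]
A template $(\A,\B)$ is \emph{additive} if there is a binary operation $+$ on $B^{A^2}$ such that $f^p(S\cup T)=f^p(S)+f^p(T)$ for all polymorphisms $f$ and all disjoint sets $S,T$ of coordinates of $f$.

It is \emph{dependent} if there is a map $h$ such that, for all polymorphisms $f$ and all inputs $x=(x_1,\ldots,x_n)$,
\[
f(x)=h\bigl((f(\alpha(x)))_\alpha\bigr).
\]
Here $\alpha$ ranges over the maps $A\to\{a,b\}$ with $a,b\in A$ (possibly equal), and is applied to $x$ entrywise.
\end{definition}

For the rest of this section, let $(\A,\B)$ be additive and let $f$ be a polymorphism of arity $n$. For $S,T\subseteq[n]$, write $S\sim T$ if $f^p(S)=f^p(T)$. This equivalence relation has at most
\[
q=|B|^{|A|^2}
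\]
classes.

\begin{lemma}\label{lem:ops}
Suppose that $S\sim S'$ and $T\sim T'$. Then
\begin{enumerate}
\item[(i)] $[n]\setminus S\sim[n]\setminus S'$;
\item[(ii)] $S\cup T\sim S'\cup T'$, provided that $S\cap T=S'\cap T'=\emptyset$;
\item[(iii)] $S\setminus T\sim S'\setminus T'$, provided that $T\subseteq S$ and $T'\subseteq S'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $f^p([n]\setminus S)(a,b)=f^p(S)(b,a)$, and (ii) is immediate from additivity. Part (iii) follows from these two, as $S\setminus T$ is the complement of the disjoint union of $[n]\setminus S$ and $T$.
\end{proof}

\begin{definition}
A set $S\subseteq[n]$ is \emph{full} (for $f$) if $S\sim[n]$, and \emph{null} if $S\sim\emptyset$.
\end{definition}

For example, if $f(x)=\sum_i c_ix_i$ over $\Z_m$ with $\sum_i c_i=1$, then $S$ is full when $\sum_{i\in S}c_i=1$ and null when this sum is $0$. In general, Lemma~\ref{lem:ops}(i) shows that the complement of a null set is full, and Lemma~\ref{lem:ops}(iii) shows that deleting a null subset from a set does not change its class.

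\begin{lemma}\label{lem:null}
If $S_1,\ldots,S_q\subseteq[n]$ are pairwise disjoint, then $S_{i+1}\cup\cdots\cup S_j$ is null for some $0\leq i<j\leq q$.
\end{lemma}
\begin{proof}
Among the $q+1$ sets $U_k=S_1\cup\cdots\cup S_k$ with $0\leq k\leq q$, two are equivalent, say $U_i\sim U_j$ with $i<j$. By Lemma~\ref{lem:ops}(iii), $U_j\setminus U_i\sim U_i\setminus U_i=\emptyset$.
\end{proof}

\section{Dichotomy}\label{sec:dichotomy}

Fix a template $(\A,\B)$. Let $\rho\geq1$ be an upper bound on the number of tuples in any relation of $\A$, and put $K=q\rho$. We say that a polymorphism \emph{has $K$ disjoint full sets} if it has full sets $S_1,\ldots,S_K$ with $S_i\cap S_j=\emptyset$ for $i\neq j$. The $S_i$ may be empty, so this condition holds whenever $\emptyset$ is full.

\begin{theorem}\label{thm:tract}
Let $(\A,\B)$ be additive and dependent. If some polymorphism has $K$ disjoint full sets, then $\PCSP(\A,\B)$ is finitely tractable and solved by $\AIP$.
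\end{theorem}

\begin{theorem}\label{thm:hard}
Let $(\A,\B)$ be additive. If no polymorphism has $K$ disjoint full sets, then $\PCSP(\A,\B)$ is NP-hard.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One of Theorems~\ref{thm:tract} and~\ref{thm:hard} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tract}}

Given $m\geq1$ and $a\in A$, let $\overline a\in\Z_m^A$ be the unit vector at $a$. Thus $\overline{x_1}+\cdots+\overline{x_N}$ records how often each element of $A$ occurs among $x_1,\ldots,x_N$, modulo $m$. For a tuple $t=(t_1,\ldots,t_r)$ over $A$, put $\overline t=(\overline{t_1},\ldots,\overline{t_r})$.

\begin{lemma}\label{lem:modular}
Under the assumptions of Theorem~\ref{thm:tract}, there are $m\in[q]$ and $\varphi:\Z_m^A\to B$ such that, with $N=m\rho+1$, the operation
\[
g(x_1,\ldots,x_N)=\varphi(\overline{x_1}+\cdots+\overline{x_N})
\]
is a polymorphism of $(\A,\B)$.
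\end{lemma}
\begin{proof}
Let $f$ be an $n$-ary polymorphism with disjoint full sets $S_1,\ldots,S_K$. All full sets are equivalent. So, by Lemma~\ref{lem:ops}(ii) and induction on $k\geq0$, any two unions of $k$ disjoint full sets are equivalent. Lemma~\ref{lem:null} applied to $S_1,\ldots,S_q$ gives an $m\in[q]$ such that some union of $m$ disjoint full sets is null; hence every such union is null. Since deleting a null subset preserves the class,
\begin{equation}\label{eq:period}
\text{the class of a union of $k$ disjoint full sets depends only on $k\bmod m$.}
\end{equation}

We have $N-1=m\rho\leq K$. By~\eqref{eq:period}, $S_1\cup\cdots\cup S_{N-1}$ is null, so its complement is full. Therefore $[n]$ is the union of $N$ disjoint full sets. Let $\pi:[n]\to[N]$ send the $j$-th of them to $j$, and let $g=f^\pi$. By~\eqref{eq:minor} and~\eqref{eq:period}, $g^p(U)$ depends only on $|U|\bmod m$.

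Now suppose that $x,y\in A^N$ satisfy $\sum_j\overline{x_j}=\sum_j\overline{y_j}$. For any $\alpha:A\to\{a,b\}$, the sets $U=\{j\mid\alpha(x_j)=b\}$ and $V=\{j\mid\alpha(y_j)=b\}$ have the same size modulo $m$, and so
\[
g(\alpha(x))=g^p(U)(a,b)=g^p(V)(a,b)=g(\alpha(y)).
\]
Dependency gives $g(x)=g(y)$. Thus $g(x)$ is a function of $\sum_j\overline{x_j}$. Extend this function arbitrarily to all of $\Z_m^A$ to obtain $\varphi$.
\end{proof}

Following~\cite{NZ24}, let $\A_m$ be the structure on $\Z_m^A$ whose relations are the affine hulls of those of $\A$:
\[
R^{\A_m}=\Bigl\{\,\sum_{t\in R^\A}c_t\,\overline t\ \Bigm|\ c_t\in\Z,\ \sum_{t\in R^\A}c_t=1\Bigr\}.
\]
In particular, $R^{\A_m}$ is empty if $R^\A$ is. The map $a\mapsto\overline a$ is a homomorphism $\A\to\A_m$.

\begin{lemma}\label{lem:sandwich}
The map $\varphi$ of Lemma~\ref{lem:modular} is a homomorphism $\A_m\to\B$.
\end{lemma}
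\begin{proof}
Let $(v_1,\ldots,v_r)=\sum_t c_t\,\overline t\in R^{\A_m}$, where $\sum_t c_t=1$. Only the residues of the $c_t$ modulo $m$ affect this tuple, so we may reduce each $c_t$ to $\{0,\ldots,m-1\}$. Their sum is then less than $N$ and congruent to $N$ modulo $m$. Increase one $c_t$ by a multiple of $m$ to make the sum exactly $N$.

Take the $r\times N$ matrix $(x_{ij})$ that has $c_t$ columns equal to $t$, for each $t\in R^\A$. Then $\sum_j\overline{x_{ij}}=v_i$, so $g$ takes the value $\varphi(v_i)$ on row $i$. As $g$ is a polymorphism, $(\varphi(v_1),\ldots,\varphi(v_r))\in R^\B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tract}]
We have $\A\to\A_m\to\B$. The relations of $\A_m$ are closed under affine combinations, so the alternating operations $v_1-v_2+\cdots+v_{2k+1}$ are polymorphisms of $(\A_m,\A_m)$. By Theorem~\ref{thm:aip}, $\CSP(\A_m)$ is solvable in polynomial time, which gives finite tractability. Composing with the two homomorphisms gives the alternating polymorphisms $\varphi(\overline{x_1}-\overline{x_2}+\cdots+\overline{x_{2k+1}})$ of $(\A,\B)$. Hence $\AIP$ solves $\PCSP(\A,\B)$, again by Theorem~\ref{thm:aip}.
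\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

\begin{lemma}\label{lem:select}
Under the assumptions of Theorem~\ref{thm:hard}, every polymorphism $f$ has a set $I(f)$ of at most $Kq$ coordinates that contains a full set and meets every full set.
\end{lemma}
\begin{proof}
Call a full set \emph{minimal} if none of its proper subsets is full. A minimal full set is nonempty, since otherwise $f$ would have $K$ disjoint full sets. It also has fewer than $q$ elements: otherwise Lemma~\ref{lem:null}, applied to $q$ of its singletons, gives a nonempty null subset, and deleting this subset leaves a smaller full set.

Let $I(f)$ be the union of a maximal family of pairwise disjoint minimal full sets. The family has fewer than $K$ members, so $|I(f)|\leq Kq$. It has at least one member, as the set of all coordinates is full. Finally, a full set disjoint from $I(f)$ would contain a minimal full set that could be added to the family.
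\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $f$ be an $n$-ary polymorphism and let $g=f^\pi$, where $\pi:[n]\to[N]$. Choose $T\subseteq I(g)$ that is full for $g$. By~\eqref{eq:minor},
\[
f^p(\pi^{-1}(T))=g^p(T)=g^p([N])=f^p([n]),
\]
so $\pi^{-1}(T)$ is full for $f$. It therefore contains some $i\in I(f)$, and $\pi(i)\in\pi(I(f))\cap I(g)$. Theorem~\ref{thm:select} now applies with $C=Kq$.
\end{proof}

\section{Conclusion}

The proof yields the same tractability criterion as~\cite{NZ24}: an additive and dependent template has $\A_m\to\B$ for some $m\leq|B|^{|A|^2}$, or else its PCSP is NP-hard. Symmetry and functionality were not used; their role in~\cite{NZ24} is to establish additivity and dependency. Moreover, each of these two properties was applied to one polymorphism at a time, so the proof remains valid if $+$ and $h$ are allowed to vary with the polymorphism.

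Dependency was needed only once, in the last paragraph of the proof of Lemma~\ref{lem:modular}. This suggests the following question.

\begin{problem}
Is $\PCSP(\A,\B)$ in P or NP-hard for every additive template $(\A,\B)$?
\end{problem}

\end{document}
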